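\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newcommand{\REG}{{\rm REG}}
\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Lot}{{\mathbb L}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\tail}{\mathrm{tail}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}{Question}


\begin{document}

\title{Easton's forcing and the degrees of supercompactness}
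\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\GCH$ and let $\kappa$ be measurable. We construct one cofinality-preserving extension, with $\GCH$ at and above $\kappa$, over which the effect of Easton's product forcing on the supercompactness of $\kappa$ is completely determined. For every Easton function $F$ on regular cardinals $\geq\kappa$ and every cardinal $\lambda\geq\kappa$, the product for $F$ leaves $\kappa$ $\lambda$-supercompact if and only if, in the ground model, $\kappa$ is $\lambda$-supercompact and $\theta$-tall, where $\theta$ is the supremum of the values of $F$ on $[\kappa,\lambda^{<\kappa}]$. The preparation depends on neither $F$ nor $\lambda$, and no forcing is needed after the product. In particular, a theorem of Cody and Magidor for regular $\lambda$ holds for all $\lambda$, which answers their question about singular cardinals. We also show that from these hypotheses one cannot obtain indestructibility under all ${<}\kappa$-directed closed $\lambda^+$-c.c.\ forcing of size $\lambda^+$.
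\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Call $F$ an \emph{Easton function} if it maps regular cardinals to cardinals, is nondecreasing, and satisfies $\cf(F(\gamma))>\gamma$. Easton \cite{Easton} showed that over a model of $\GCH$ any such function can be made the continuum function by a product of Cohen forcings. If a cardinal $\kappa$ is to remain $\lambda$-supercompact, large values of $F$ have a cost, because any embedding witnessing $\lambda$-supercompactness sends $\kappa$ above $2^\lambda$. Recall that $\kappa$ is \emph{$\theta$-tall} \cite{HamkinsTall} if it is the critical point of an elementary embedding $j:V\to M$ with $j(\kappa)>\theta$ and $M^\kappa\subseteq M$. When $\kappa$ is fully supercompact, Laver's preparation \cite{Laver} lets one apply any of Easton's products above $\kappa$. We consider the corresponding problem for each degree of supercompactness.

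\begin{question}\label{q:main}
Assume $\GCH$. Can $\kappa$ be prepared once and for all so that, for every $\lambda$ and $F$, Easton's product for $F$ preserves the $\lambda$-supercompactness of $\kappa$, provided only that $\kappa$ was tall enough for the values of $F$?
\end{question}

Woodin obtained a measurable $\kappa$ with $2^\kappa=\kappa^{++}$ from a $\kappa^{++}$-tall cardinal (see \cite[Section 25]{Cummings}). His proof follows the Cohen forcing by an extra forcing, whose generic is then altered by ``surgery'' to lift the embedding. Cody \cite{Cody} and Friedman and Honzik \cite{FH} proved versions of Woodin's theorem for $\lambda$-supercompact cardinals. Cody and Magidor \cite{CM} then proved the following under $\GCH$. If $\lambda>\kappa$ is regular, $F$ is an Easton function on $[\kappa,\lambda]\cap\REG$, and some $j:V\to M$ with critical point $\kappa$ satisfies $M^\lambda\subseteq M$ and $j(\kappa)>F(\lambda)$, then $F$ is realized in a cofinality-preserving extension where $\kappa$ is $\lambda$-supercompact. Cody, Friedman and Honzik \cite{CFH} realized functions defined on all regular cardinals, again for regular $\lambda$, under further assumptions on $j$. In both papers the forcing below $\kappa$ depends on $F$, and an extra forcing is used. Cody and Magidor deduced the case $\cf(\lambda)<\kappa$ from their theorem, and asked what happens when $\lambda$ is singular and $\cf(\lambda)\geq\kappa$ \cite[Question 2]{CM}.

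More is known when $\lambda=\kappa$. Ben Shalom \cite{BenShalom} removed the extra forcing from Woodin's proof for $2^\kappa=\kappa^{+\gamma}$, where $\gamma<\kappa$ is a successor ordinal. Gitik and Keshet \cite{GK} recently did the same for larger gaps, assuming square sequences at singular cardinals of cofinality $\kappa$. Honzik \cite{Honzik} made an $H(\theta)$-hypermeasurable cardinal $\kappa$ indestructible under adding up to $\theta$ Cohen subsets of $\kappa$, by a preparation which raises $2^{\kappa^+}$ to $\theta$.

We answer Question \ref{q:main} affirmatively. Easton's product $\Q^F$ is recalled in Section \ref{sec:products}.

\begin{theorem}\label{thm:main}
Assume $\GCH$ and let $\kappa$ be measurable. There is a cofinality-preserving class forcing extension $V^*$, satisfying $\GCH$ at and above $\kappa$, with the following property. Let $F\in V^*$ map a set of regular cardinals $\geq\kappa$ into the cardinals, and let $H$ be $V^*$-generic for $\Q^F$ as defined in $V^*$. For every cardinal $\lambda\geq\kappa$, putting
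$$\theta_\lambda=\sup\{F(\gamma)\mid\gamma\in\dom(F),\ \gamma\leq\lambda^{<\kappa}\},$$
the following are equivalent.
\begin{enumerate}
\item In $V$, $\kappa$ is $\lambda$-supercompact and $\theta_\lambda$-tall.
\item In $V^*[H]$, $\kappa$ is $\lambda$-supercompact.
\end{enumerate}
Moreover, if these hold and $\kappa$ is $\theta_0$-tall in $V$ for some cardinal $\theta_0$, then $\kappa$ is $\theta_0$-tall in $V^*[H]$.
\end{theorem}

Thus the theorem of Cody and Magidor holds for every cardinal $\lambda\geq\kappa$ (Corollary \ref{cor:CM}). For $\lambda=\kappa$, a tall cardinal can be made indestructibly tall under $\Add(\kappa,\theta)$ for all $\theta$, while $\GCH$ holds at and above $\kappa$. Unlike \cite{CFH}, we do not prescribe the continuum function below $\kappa$.

Two points in the proof are new. The first concerns singular $\lambda$. Here the product is not $\lambda^+$-c.c., and the key lemma of \cite{CM} is unavailable. Let $\delta=\sup j''\lambda$. We show that above $\delta^+$ the image of the generic filter is already generic (Lemma \ref{lem:tail}). Up to $\delta^+$, the set on which an antichain has to be altered may involve $\lambda^+$ many conditions, which exceeds the closure of the target model. Nevertheless the target model can compute the alteration (Lemma \ref{lem:trace}).

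The second point is the construction of the generic to be altered. We use Ben Shalom's idea \cite{BenShalom}, developed further in \cite{GK}, of copying a generic for a short Cohen forcing along an injection whose small pieces lie in the target model. The square sequences used in \cite{GK} would destroy the higher degrees of supercompactness. We obtain the injection, for all $\lambda$ at once, from a principle modelled on Shelah's approachability property \cite{Shelah}, which can be added by ${<}\kappa$-directed closed forcing (Lemmas \ref{lem:A} and \ref{lem:key}). The forcing below $\kappa$ is a restricted form of Hamkins' lottery preparation \cite{HamkinsLottery}.

Section \ref{sec:final} contains the corollary just mentioned and a limit to possible extensions of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background material}

We use the standard facts about iterated forcing and lifting embeddings in \cite{Cummings}. For the class forcing we assume a global well-order, which can be added without adding sets. All models are transitive models of $\ZFC$ containing the ordinals. A model $N\subseteq U$ is \emph{$\lambda$-closed in $U$} if it contains all $\lambda$-sequences of ordinals from $U$. Then every subset of $N$ of size at most $\lambda$ in $U$ belongs to $N$, and every model between $N$ and $U$ is also $\lambda$-closed. A poset is ${\leq}\nu$-strategically closed if the second player wins the usual game of length $\nu+1$.

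We need the following case of Hamkins' Gap Forcing Theorem \cite{HamkinsGap}. \emph{Let $\bar V$ be an extension of $V$ by $\Add(\omega,1)*\dot\R$, where $\dot\R$ is forced to be ${\leq}\omega_1$-closed, and let $j:\bar V\to\bar M$ be the ultrapower by a normal fine measure on $P_\kappa\lambda$ in $\bar V$. Then $j\restrict V$ is an elementary embedding of $V$ into $V\cap\bar M$ and is definable in $V$.}

\subsection{Embeddings for supercompactness and tallness}

The next lemma is essentially in \cite{Cody}; see also \cite[Lemma 1]{CM}.

\begin{lemma}\label{lem:embedding}
Assume $\GCH$. Let $\kappa$ be $\lambda$-supercompact and $\theta_0$-tall, where $\cf(\lambda)\geq\kappa$, and let $\theta=\max(\theta_0,\lambda)^\lambda$. There is $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\theta$, $M$ is $\lambda$-closed, and
\begin{equation}\label{eq:seeds}
M=\{j(h)(s)\mid h\in V,\ \dom(h)=I,\ s\in S\},
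\end{equation}
where $I=P_\kappa\lambda\times\kappa$ and $S=\{j''\lambda\}\times(\theta+\theta)$.
\end{lemma}

\begin{proof}
Follow a $\lambda$-supercompactness embedding $i$ by an embedding of its target witnessing that $i(\kappa)$ is $i(\theta_0)$-tall. The composition $j$ has a $\lambda$-closed target, in which $j(\kappa)$ is an inaccessible above $\theta_0$ and $\lambda$. Hence $j(\kappa)>\theta$. The right side of \eqref{eq:seeds} is the elementary hull of $\ran(j)\cup\{j''\lambda\}\cup(\theta+1)$. Since $\cf(\theta)>\lambda$, the target has only $\theta$ many $\lambda$-sequences from $\theta+\theta$, so they all lie in the hull. Also $\langle j(h_\xi)\mid\xi<\lambda\rangle$ is computable from $j(\langle h_\xi\mid\xi<\lambda\rangle)$ and $j''\lambda$. So the hull is closed under $\lambda$-sequences, and its transitive collapse is as required.
\end{proof}

For the rest of this subsection and the next, fix $j$, $\theta$, $I$ and $S$ as in Lemma \ref{lem:embedding}. Note that $|I|=\lambda$, that $|S|^M=\theta$, and that $|j(\theta)|\leq\theta^\lambda=\theta$ in $V$. If $j:W\to N$ is a lift of $j$ to a set forcing extension, then \eqref{eq:seeds} holds for $W$ and $N$, with the same $I$ and $S$. It follows that for $Y\in W$ and $b\in N$,
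\begin{equation}\label{eq:cover}
b\subseteq j(Y),\ |b|^N\leq j(\lambda)\ \implies\ b\subseteq j(X)\text{ for some }X\in([Y]^{\leq\lambda})^W.
\end{equation}
Indeed, write $b=j(h)(s)$ with $h:I\to[Y]^{\leq\lambda}$, and take $X=\bigcup\ran(h)$.

\begin{lemma}\label{lem:build}
Let $N\subseteq U$ be outer models of $M$ and $V$ respectively, with $N$ $\lambda$-closed in $U$. Suppose that, in $N$, the poset $\R$ is ${\leq}\theta$-closed and has at most $j(\lambda^+)$ maximal antichains. Then each condition of $\R$ belongs to an $N$-generic filter in $U$.
\end{lemma}

\begin{proof}
In $N$ list the maximal antichains as $\langle\mathcal A_z\mid z<j(\lambda^+)\rangle$. In $V$ list the functions from $I$ to $\lambda^+$ as $\langle h_\xi\mid\xi<\lambda^+\rangle$. The sets $Z_\xi=\{j(h_\xi)(s)\mid s\in S\}$ cover $j(\lambda^+)$, and each has size at most $\theta$ in $M$. Starting from the given condition, build in $U$ a decreasing sequence $\langle p_\xi\mid\xi<\lambda^+\rangle$ such that $p_{\xi+1}$ extends a member of $\mathcal A_z$ for every $z\in Z_\xi$. Its proper initial segments belong to $N$, so they have lower bounds.
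\end{proof}

\begin{lemma}\label{lem:extend}
Suppose $j$ lifts, inside a model $U$, to $j:W\to N$, where $W$ is a set forcing extension of $V$ and both $W$ and $N$ are $\lambda$-closed in $U$. Then $\kappa$ is $\lambda$-supercompact and $\theta$-tall in $U$.
\end{lemma}

\begin{proof}
The ultrafilters $\{Z\subseteq I^n\mid\vec s\in j(Z)\}$, for $\vec s\in S^n$, measure all subsets of $I^n$ in $U$. Let $j':U\to N'$ be the resulting extender ultrapower. Every function from $I^n$ into $W$ in $U$ belongs to $W$. Hence $N$ is a transitive subclass of $N'$ containing all its ordinals, and $j'$ extends $j$. So $N'$ is well-founded and $\lambda$-closed in $U$, and $j'(\kappa)>\theta$.
\end{proof}

\subsection{Easton-support products}\label{sec:products}

Let $\R$ be an Easton-support product indexed by regular cardinals $\geq\kappa$. Write $\R_{\leq\nu}$ and $\R_{>\nu}$ for the subproducts over the indices $\leq\nu$ and $>\nu$, and likewise for conditions and filters. Call $\R$ \emph{graded} if it is ${<}\kappa$-directed closed and, for each regular $\nu\geq\kappa$, the poset $\R_{>\nu}$ is ${\leq}\nu$-distributive and forces that $\R_{\leq\nu}$ is $\nu^+$-c.c. In that case any generic filters for $\R_{\leq\nu}$ and $\R_{>\nu}$ are mutually generic, and every $\nu$-sequence of ordinals added by $\R$ is added by $\R_{\leq\nu}$. Consequently $\R$ preserves cofinalities.

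Let $F$ map a set of regular cardinals $\geq\kappa$ into the ordinals, and put
$$D_F=\{(\gamma,\alpha,\beta)\mid\gamma\in\dom(F),\ \alpha<\gamma,\ \beta<F(\gamma)\}.$$
Easton's product $\Q^F$ consists of the partial functions $q$ from $D_F$ to $2$ such that, for each regular $\nu$, fewer than $\nu$ members of $\dom(q)$ have first coordinate $\leq\nu$. It is ordered by reverse inclusion. Suppose $\kappa$ is inaccessible and $\GCH$ holds at and above $\kappa$. Then $\Q^F_{\leq\nu}$ is $\nu^+$-c.c.\ and $\Q^F_{>\nu}$ is ${\leq}\nu$-closed for regular $\nu\geq\kappa$, so $\Q^F$ is graded by Easton's lemma. If $F$ is an Easton function, $\Q^F$ forces $2^\gamma=F(\gamma)$ for all $\gamma\in\dom(F)$ \cite{Easton}.

\begin{lemma}\label{lem:closure}
Let $\R$ be graded in $W$, let $K\subseteq\R$ be $W$-generic, and let $N$ be $\lambda$-closed in $W$ with $\R_{\leq\lambda}\in N$. Then $N[K_{\leq\lambda}]$ is $\lambda$-closed in $W[K]$.
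\end{lemma}

\begin{proof}
For regular $\nu\in[\kappa,\lambda]$, a $\nu$-sequence of ordinals in $W[K]$ has a nice $\R_{\leq\nu}$-name of size $\nu$, and this name is in $N$. This settles the case of regular $\lambda$. If $\lambda$ is singular, cut a $\lambda$-sequence into $\cf(\lambda)$ shorter pieces. Each piece is in $N[K_{\leq\lambda}]$. Using a well-order in that model, the sequence of pieces is coded by a $\cf(\lambda)$-sequence of ordinals, so it is there too.
\end{proof}

We now define a regular cardinal $\tau\leq j(\lambda)$ of $M$ at which to split the image of a product. If $\lambda$ is regular, let $\tau=j(\lambda)$. If $\lambda$ is singular, let
$$\delta=\sup j''\lambda,\qquad\tau=(\delta^+)^M,$$
and fix a club $C\subseteq\lambda$ of order type $\cf(\lambda)$ consisting of cardinals above $\cf(\lambda)$. In $M$ we have $\cf(\delta)=\cf(\lambda)<j(\kappa)\leq\cf(j(\lambda))$. Hence $\delta<j(\lambda)$, $\delta\in j(C)$, and $\delta$ is singular in $M$. By $\GCH$,
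\begin{equation}\label{eq:count}
|\{(x,\xi)\in I\mid\sup x=\gamma\}|\leq\gamma^+\quad\text{for all }\gamma\in C.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $j:W\to N$ be a lift of $j$ to a cofinality-preserving set forcing extension. Let $\R=\R_{\leq\lambda}$ be graded in $W$, and let $K\subseteq\R$ be $W$-generic. Then $\{j(p)_{>\tau}\mid p\in K\}$ generates an $N$-generic filter on $j(\R)_{>\tau}$.
\end{lemma}

\begin{proof}
If $\lambda$ is regular, $j(\R)_{>\tau}$ is trivial. Suppose $\lambda$ is singular, and let $O=j(h)(s)$ be dense open in $j(\R)_{>\tau}$. We may assume that $h(x,\xi)$ is dense open in $\R_{>\gamma^+}$ whenever $\sup x=\gamma\in C$. By \eqref{eq:count} and distributivity,
$$O_\gamma=\bigcap\{h(x,\xi)\mid\sup x=\gamma\}$$
is dense open in $\R_{>\gamma^+}$. So for each $\gamma\in C$ the set of $p\in\R_{>\cf(\lambda)}$ with $p_{>\gamma^+}\in O_\gamma$ is dense open. Since $\R_{>\cf(\lambda)}$ is ${\leq}\cf(\lambda)$-distributive, some $p\in K$ has $p_{>\gamma^+}\in O_\gamma$ for all $\gamma\in C$. By elementarity, $j(p)_{>\tau}\in j(\langle O_\gamma\mid\gamma\in C\rangle)(\delta)\subseteq O$.
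\end{proof}

\subsection{Adding covering sequences}

Let $\mu$ be a singular cardinal. A condition in $\A(\mu)$ is a sequence $\langle Y_\xi\mid\xi<\beta\rangle$, with $\beta<\mu^+$, of subsets of $\mu$ of size less than $\mu$, such that every $\zeta\leq\beta$ with $\cf(\zeta)>\cf(\mu)$ has the following property.
\begin{itemize}
\item[$(*)_\zeta$] There are sets $B_i$, for $i<\cf(\mu)$, with union $\zeta$, such that for all $i<\cf(\mu)$ and $\eta<\zeta$ there is $\eta'<\zeta$ with $\bigcup\{Y_\xi\mid\xi\in B_i\cap\eta\}\subseteq Y_{\eta'}$.
\end{itemize}
The order is end-extension. The result of appending to a condition a sequence of length at most $\cf(\mu)$ from $[\mu]^{<\mu}$ is again a condition. So every ground model member of $[\mu]^{<\mu}$ occurs in the generic sequence.

Let $\A^\kappa$ be the Easton-support class product of the posets $\A(\mu)$, over all singular $\mu$ with $\cf(\mu)\geq\kappa$. We give the factor $\A(\mu)$ the index $\mu^+$.

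\begin{lemma}\label{lem:A}
Suppose $\kappa$ is inaccessible and $\GCH$ holds at and above $\kappa$. Then $\A^\kappa$ is graded, and $|\A^\kappa_{\leq\nu}|\leq\nu$ for regular $\nu\geq\kappa$. The product $\A^\kappa$ and its initial segments preserve $\ZFC$, cofinalities, and $\GCH$ at and above $\kappa$.
\end{lemma}

\begin{proof}
A directed subset of $\A(\mu)$ is a chain, and the union of a chain of at most $\cf(\mu)$ conditions is a condition. So $\A^\kappa$ is ${<}\kappa$-directed closed. Since $|\A(\mu)|=\mu^+$, the bound on $|\A^\kappa_{\leq\nu}|$ follows from $\GCH$.

We show that $\A(\mu)$ is ${\leq}\nu$-strategically closed for every $\nu<\mu$. Fix cardinals $\langle\mu_i\mid i<\cf(\mu)\rangle$ increasing to $\mu$. Suppose the first player has just played a condition of length $\beta_\alpha$ at the odd stage $\alpha$. Let $J_\alpha=\beta_\alpha\setminus\bigcup\{\beta_{\alpha'}\mid\alpha'<\alpha\text{ odd}\}$. The second player writes $J_\alpha=\bigcup_{i<\cf(\mu)}B^\alpha_i$ in such a way that $|B_i^\alpha|\leq\mu_i$, and $|Y_\xi|\leq\mu_i$ for $\xi\in B_i^\alpha$. She then appends the sets
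$$Z^\alpha_i=\bigcup\{Y_\xi\mid\xi\in B_i^{\alpha'}\text{ for some odd }\alpha'\leq\alpha\},\qquad i<\cf(\mu),$$
each of which has size at most $\mu_i\cdot\nu<\mu$. At a limit stage she plays the union of the earlier moves. If it has length $\zeta$, let $B_i$ be the union of the sets $B_i^\alpha$ chosen so far. Given $\eta<\zeta$, take an earlier odd stage $\alpha$ with $\eta\leq\beta_\alpha$. Then $Z_i^\alpha$ includes $Y_\xi$ for all $\xi\in B_i\cap\eta$, and it occurs in the sequence before $\zeta$. So $(*)_\zeta$ holds and the union is a condition.

Now let $\nu\geq\kappa$ be regular. Every factor $\A(\mu)$ of $\A^\kappa_{>\nu}$ has $\mu>\nu$. Playing the above strategy in each coordinate, from the time it enters the support, shows that $\A^\kappa_{>\nu}$ is ${\leq}\nu$-strategically closed. Together with $|\A^\kappa_{\leq\nu}|\leq\nu$, this shows that $\A^\kappa$ is graded, and gives preservation of $\ZFC$ by Easton's argument. Subsets of $\nu$ are added by $\A^\kappa_{\leq\nu}$, so $2^\nu=\nu^+$ is preserved. A singular $\rho>\kappa$ therefore remains a strong limit. Its $\cf(\rho)$-sequences are added by a poset of size less than $\rho$, so $2^\rho=\rho^{\cf(\rho)}=\rho^+$ in the extension. The same arguments apply to initial segments.
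\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Assume $\GCH$ and let $\kappa$ be measurable.

\subsection{The preparation}

First add a Cohen real, and call the resulting model $W_0$. It satisfies $\GCH$, and $\kappa$ keeps its degrees of supercompactness and tallness there.

Next force with Woodin's fast function forcing $\F$. Its conditions are partial functions $p$ from $\kappa$ to $\kappa$ such that each $\gamma\in\dom(p)$ is inaccessible and satisfies $p''\gamma\subseteq\gamma$, and $|p\restrict\nu|<\nu$ for all inaccessible $\nu\leq\kappa$. The order is reverse inclusion. This poset has size $\kappa$ and preserves cofinalities and $\GCH$ \cite[Theorem 1.3]{HamkinsLottery}. Let $f$ be the generic function.

For an inaccessible $\gamma$ and an ordinal $\beta\geq\gamma$, let $\Lot(\gamma,\beta)$ be the following two-step iteration of lottery sums. In the first step the generic selects a cardinal $\lambda'\in[\gamma,\beta]$ and forces with $\A^\gamma_{\leq\lambda'}$. In the second step it selects a function $F'$ of the resulting model, from a set of regular cardinals in $[\gamma,\lambda']$ into $\beta+1$, and forces with $\Q^{F'}$. For $\beta<\gamma$ let $\Lot(\gamma,\beta)$ be trivial. This poset is ${<}\gamma$-directed closed, and it is smaller than any inaccessible above $\gamma$ and $\beta$. It preserves cofinalities if $\GCH$ holds at and above $\gamma$.

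In $W_0[f]$ let $\P$ be the Easton-support iteration of length $\kappa$ that forces with $\Lot(\gamma,f(\gamma))$ at each stage $\gamma\in\dom(f)$ and is trivial elsewhere. We check by induction on $\alpha\leq\kappa$ that $\P_\alpha$ preserves cofinalities. If $\gamma\in\dom(f)$ then $|\P_\gamma|\leq\gamma$. After $\P_\gamma$, the cardinal $\gamma$ is still inaccessible and $\GCH$ holds at and above it, so stage $\gamma$ preserves cofinalities. Suppose $\alpha$ is a limit of $\dom(f)$ and $\P_\alpha$ gives a regular cardinal the smaller cofinality $\nu$. If $\nu<\alpha$, then the stages after $\nu$ are ${\leq}\nu$-closed, so $\P_{\nu+1}$ already does this, contrary to the induction hypothesis. If $\nu\geq\alpha$, then $|\P_\alpha|\leq\nu$, which is also impossible.

Let $G\subseteq\P$ be generic and put $W_1=W_0[f][G]$. In $W_1$, $\kappa$ is inaccessible, and $\GCH$ holds at and above $\kappa$ because $|\P|=\kappa$. Let $\A$ be $\A^\kappa$ as defined in $W_1$, let $A\subseteq\A$ be generic, and put
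$$V^*=W_1[A].$$
By Lemma \ref{lem:A}, $V^*$ has the same cofinalities as $V$ and satisfies $\GCH$ at and above $\kappa$.

Fix $F$, $H$ and $\lambda$ as in Theorem \ref{thm:main}. If $\cf(\lambda)<\kappa$, then $\lambda^{<\kappa}=\lambda^+$ in both $V$ and $V^*[H]$. In both models $\lambda$-supercompactness is then equivalent to $\lambda^+$-supercompactness, and $\theta_\lambda=\theta_{\lambda^+}$. So we assume from now on that $\cf(\lambda)\geq\kappa$, that is, $\lambda^{<\kappa}=\lambda$.

\subsection{The hypothesis is necessary}

Suppose $\kappa$ is $\lambda$-supercompact in $V^*[H]$. For large enough regular $\nu$, the set forcing extension $\bar V=W_1[A_{\leq\nu}][H]$ of $V$ contains a normal fine measure on $P_\kappa\lambda$. Let $j:\bar V\to\bar M$ be its ultrapower. Since $H$ adds $F(\gamma)$ subsets of each $\gamma\in\dom(F)$, we have $j(\kappa)>(2^\lambda)^{\bar V}\geq\theta_\lambda$. The forcing after the Cohen real is ${\leq}\omega_1$-closed. By the Gap Forcing Theorem, $j\restrict V:V\to V\cap\bar M$ is definable in $V$, and its target is clearly $\lambda$-closed in $V$. This proves that (2) implies (1).

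\subsection{Lifting the embedding through the preparation}

For the remaining assertions, suppose that $\kappa$ is $\lambda$-supercompact and $\theta_0$-tall in $V$, where $\theta_0\geq\theta_\lambda$. Apply Lemma \ref{lem:embedding} in $W_0$ to obtain $j:W_0\to M$ and $\theta\geq\theta_0$. We use the results and notation of Section \ref{sec:prelim} with $W_0$ as the ground model. Put
$$U=V^*[H],\qquad W=W_1[A_{\leq\lambda}],\qquad F_0=F\restrict(\lambda+1),\qquad\Q=\Q^{F_0}=\Q^F_{\leq\lambda}.$$
We will lift $j$ to $W[H_{\leq\lambda}]$ inside $U$, and then apply Lemma \ref{lem:extend}.

Below the condition $\{(\kappa,\theta)\}$, the poset $j(\F)$ factors as $\F\times\F_\tail$, where $\F_\tail$ consists of the conditions with domain above $\theta$. In $M$, the poset $\F_\tail$ is ${\leq}\theta$-closed and has size $j(\kappa)$. Lemma \ref{lem:build} gives an $M$-generic $f_\tail\in W_0$ for it, and $f$ is generic over $M[f_\tail]$. So $j$ lifts to $j:W_0[f]\to M_0=M[j(f)]$, where $j(f)=f\cup\{(\kappa,\theta)\}\cup f_\tail$.

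It follows that $j(\P)\cong\P*\dot\Lot(\kappa,\theta)*\dot\P_\tail$. As $\F*\dot\P$ has size $\kappa$, the model $M_0[G]$ is $\lambda$-closed in $W_1$. The conditions of $\A_{\leq\lambda}$ have hereditary size at most $\lambda$, so $M_0[G]$ computes this poset correctly. By Lemma \ref{lem:closure}, $M_0[G][A_{\leq\lambda}]$ is $\lambda$-closed in $V^*$. Hence this model contains $F_0$ and computes $\Q$ correctly, and the same is true of $W$. At stage $\kappa$ we may therefore select $\lambda$ and $F_0$, and use $A_{\leq\lambda}*H_{\leq\lambda}$ as the generic. By Lemma \ref{lem:closure} again,
$$M_1=M_0[G][A_{\leq\lambda}][H_{\leq\lambda}]\ \text{ is $\lambda$-closed in }U.$$
Every model between $M_1$ and $U$, including $W[H_{\leq\lambda}]$, is then $\lambda$-closed in $U$. In $M_1$, the poset $\P_\tail$ is ${\leq}\theta$-closed and has at most $j(\kappa^+)$ maximal antichains. Lemma \ref{lem:build} gives an $M_1$-generic $G_\tail\in U$. Conditions in $\P$ have bounded support, so $j$ lifts to $j:W_1\to N_1=M_1[G_\tail]$.

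Next we lift through $\A_{\leq\lambda}$. Write $j(\A_{\leq\lambda})=\A^-\times\A^+$, where $\A^-$ is the part with indices $\leq\tau$. Let $\Gamma$ be the set of $p\in A_{\leq\lambda}$ that belong to $\A_{\leq\nu}$ for some regular $\nu\leq\lambda$. Then $|\Gamma|\leq\lambda$, so $j''\Gamma$ is a directed subset of $\A^-$ in $N_1$ of size less than $j(\kappa)$. Let $a\in\A^-$ be a lower bound for it. We claim that $a\leq j(p)_{\leq\tau}$ for all $p\in A_{\leq\lambda}$. If $\lambda$ is regular, then $\Gamma=A_{\leq\lambda}$. If $\lambda$ is singular, then $\delta$ is singular of cofinality less than $j(\kappa)$ in $N_1$, so neither $\delta$ nor $\tau$ is an index of $\A^-$. Thus $j(p)_{\leq\tau}$ is the union of the conditions $j(p_{\leq\nu})$ for regular $\nu<\lambda$, and the claim follows.

In $N_1$, the poset $\A^-$ is ${\leq}\theta$-closed and has size at most $\tau\leq j(\lambda)$. Lemma \ref{lem:build} gives an $N_1$-generic filter on $\A^-$ containing $a$. Lemma \ref{lem:tail} gives one on $\A^+$ containing $j(p)_{>\tau}$ for all $p\in A_{\leq\lambda}$. They are mutually generic because $j(\A_{\leq\lambda})$ is graded. We obtain in $U$ a lift
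$$j:W\to N,$$
where $N$ is $\lambda$-closed in $U$, contains $\Q$ and $H_{\leq\lambda}$, and satisfies $\GCH$ at and above $j(\kappa)$.

\subsection{An injection whose small pieces lie in $N$}

The next lemma uses the part of $A$ above $\lambda$.

\begin{lemma}\label{lem:key}
In $U$ there is an injection $\iota:j(\theta)\to j(\lambda)$ such that $\iota\restrict b\in N$ whenever $b\in N$, $b\subseteq j(\theta)$ and $|b|^N\leq j(\lambda)$.
\end{lemma}

\begin{proof}
We work in $U$. Call $X$ \emph{small} if $X\in W$ is a set of ordinals of size at most $\lambda$. For a set of ordinals $Y\in W$, call a partition of $j(Y)$ \emph{good} if
\begin{itemize}
\item each piece belongs to $N$ and has size at most $j(\lambda)$ there, and
\item for every small $X$, the set $j(X)$ meets at most $\lambda$ pieces.
\end{itemize}
We prove by induction on $|Y|$ that $j(Y)$ has a good partition. If $|Y|\leq\lambda$, one piece suffices. Otherwise, by applying the image of a bijection in $W$, we may assume that $Y$ is a cardinal $\mu>\lambda$.

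We first find a sequence $\langle Y_\xi\mid\xi<\beta\rangle$ of members of $([\mu]^{<\mu})^W$ such that $j(\mu)=\bigcup_{\xi<\beta}j(Y_\xi)$ and such that, writing $r(z)$ for the least $\xi$ with $z\in j(Y_\xi)$,
\begin{equation}\label{eq:rank}
|r''j(X)|\leq\lambda\quad\text{for every small }X\subseteq\mu.
\end{equation}

\emph{Case 1: $\cf(\mu)<\kappa$ or $\cf(\mu)>\lambda$.} Let $Y_\xi=\xi$ for $\xi<\mu$. The embedding $j$ is continuous at $\mu$, by \eqref{eq:cover} if $\cf(\mu)>\lambda$, so the sets $j(\xi)$ cover $j(\mu)$. Let $X\subseteq\mu$ be small, let $z\in j(X)$, and put $\xi=r(z)$ and $\eta=\sup(X\cap\xi)$. Then $z\in j(X\cap\xi)\subseteq j(\eta+1)$, so $\xi\in\{\eta,\eta+1\}$. At most $\lambda$ ordinals have the form $\sup(X\cap\xi)$, and \eqref{eq:rank} follows.

\emph{Case 2: $\kappa\leq\cf(\mu)\leq\lambda$.} Let $\langle Y_\xi\mid\xi<\beta\rangle$ be the sequence added by the factor $\A(\mu)$ of $\A$. Let $X\subseteq\mu$ be small. Since $|\A_{\leq\lambda}|\leq\lambda^+<\mu$, the set $X$ is covered by a member of $([\mu]^{<\mu})^{W_1}$. Thus $X\subseteq Y_{\xi_0}$ for some $\xi_0$. By \eqref{eq:cover}, this shows that the sets $j(Y_\xi)$ cover $j(\mu)$. It also shows that $r''j(X)\subseteq\xi_0+1$.

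Suppose \eqref{eq:rank} fails for $X$. Let $Z$ consist of the first $\lambda^+$ elements of $r''j(X)$, and let $\zeta=\sup Z\leq\xi_0$. Then $\cf(\zeta)=\lambda^+>\cf(\mu)$, in $W_1$ as well as in $U$. Take sets $B_i$ as in $(*)_\zeta$, and fix $i$ such that $Z\cap B_i$ is unbounded in $\zeta$. The set $X'=X\cap\bigcup_{\xi\in B_i}Y_\xi$ has size at most $\lambda$, so it is included in $\bigcup_{\xi\in B_i\cap\eta}Y_\xi$ for some $\eta<\zeta$. By $(*)_\zeta$ there is $\eta'<\zeta$ with $X'\subseteq Y_{\eta'}$. Choose $\xi\in Z\cap B_i$ above $\eta'$, and $z\in j(X)$ with $r(z)=\xi$. Since $X\cap Y_\xi\subseteq Y_{\eta'}$, we have
$$z\in j(X\cap Y_\xi)\subseteq j(Y_{\eta'}).$$
So $r(z)\leq\eta'<\xi$, a contradiction.

In either case, use the induction hypothesis to choose a good partition $\mathcal D_\xi$ of each $j(Y_\xi)$. The nonempty sets $b\cap r^{-1}\{\xi\}$, for $\xi<\beta$ and $b\in\mathcal D_\xi$, partition $j(\mu)$. By \eqref{eq:rank}, the image of a small set meets at most $\lambda$ of them. If $b\in\mathcal D_\xi$, then $r''b$ has size at most $\lambda$ by \eqref{eq:cover} and \eqref{eq:rank}. Hence
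$$b\cap r^{-1}\{\xi\}=b\setminus\bigcup\{j(Y_\eta)\mid\eta\in(r''b)\cap\xi\}$$
belongs to $N$, because $N$ is $\lambda$-closed. So the partition is good, and the induction is complete.

Now take a good partition of $j(\theta)$. Since $|j(\theta)|=\theta$ in $U$, we can list its pieces without repetition as $\langle b_\xi\mid\xi<\theta'\rangle$ for some $\theta'\leq\theta$. For each $\xi$ choose an injection $e_\xi:b_\xi\to j(\lambda)$ in $N$. As $\theta<j(\lambda)$, there is also an injection $e:\theta\times j(\lambda)\to j(\lambda)$ in $N$. Define
$$\iota(z)=e(\xi,e_\xi(z))\quad\text{for }z\in b_\xi.$$
This map is injective. By \eqref{eq:cover}, a set $b$ as in the statement meets at most $\lambda$ pieces. The set of corresponding pairs $(\xi,e_\xi)$ is in $N$, so $\iota\restrict b\in N$.
\end{proof}

\subsection{Computing the images of conditions}

Write $j(\Q)=\Q^-\times\Q^+$, where $\Q^-=j(\Q)_{\leq\tau}$. Let $D^-$ be the set of triples in $j(D_{F_0})$ with first coordinate at most $\tau$. The following lemma replaces the key lemma of \cite{CM}, to which it reduces when $\lambda$ is regular.

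\begin{lemma}\label{lem:trace}
Suppose $E\in N$, $E\subseteq D^-$ and $|E|^N\leq\tau$. Then the function $q\mapsto j(q)\restrict E$ with domain $\Q$ belongs to $N$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda$ is regular. By \eqref{eq:cover}, $E\subseteq j(X)$ for some $X\subseteq D_{F_0}$ in $W$ of size at most $\lambda$. Then $j(q)\restrict E=j(q\restrict X)\restrict E$ for all $q\in\Q$. At most $\lambda^{<\lambda}=\lambda$ conditions have domain included in $X$, so the restriction of $j$ to these conditions is in $N$. As $\Q,X\in N$, the conclusion follows.

Now suppose that $\lambda$ is singular, and write $E=j(h)(s)$. We may assume that, whenever $\sup x=\gamma\in C$, the value $h(x,\xi)$ is a set of at most $\gamma^+$ triples from $D_{F_0}$, all with first coordinate at most $\gamma^+$. For $\gamma\in C$ put
$$X_\gamma=\bigcup\{h(x,\xi)\mid\sup x=\gamma\},$$
and let $\vec X=\langle X_\gamma\mid\gamma\in C\rangle$. Then $|X_\gamma|\leq\gamma^+$ by \eqref{eq:count}, and $E\subseteq j(\vec X)(\delta)$.

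For $q\in\Q$, the support requirement at $\gamma^+$ gives $|q\restrict X_\gamma|\leq\gamma$. So there are at most $(\gamma^+)^\gamma=2^\gamma$ such restrictions. In $W$ choose a sequence $\vec c=\langle c_\gamma\mid\gamma\in C\rangle$ of injections
$$c_\gamma:\{q\restrict X_\gamma\mid q\in\Q\}\to\mathcal P(\gamma).$$
For $q\in\Q$ define a function $a_q$ on $C$ by $a_q(\gamma)=c_\gamma(q\restrict X_\gamma)$. Since $N$ is $\lambda$-closed, it contains $\vec X$ and $\vec c$, and hence the map $q\mapsto a_q$. By elementarity, the injection $j(\vec c\,)(\delta)\in N$ sends $j(q)\restrict j(\vec X)(\delta)$ to $j(a_q)(\delta)$. It therefore suffices to show that the map $q\mapsto j(a_q)(\delta)$ is in $N$.

For $\eta<\lambda$ define $a_q^\eta$ on $C$ by $a_q^\eta(\gamma)=a_q(\gamma)\cap\eta$. Since $j(a_q)(\delta)\subseteq\delta=\sup j''\lambda$,
\begin{equation}\label{eq:union}
j(a_q)(\delta)=\bigcup_{\eta<\lambda}\bigl(j(a_q)(\delta)\cap j(\eta)\bigr)=\bigcup_{\eta<\lambda}j(a_q^\eta)(\delta).
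\end{equation}
Each $a_q^\eta$ belongs to the set $T=\bigcup_{\eta<\lambda}{}^C\mathcal P(\eta)$, computed in $W$. In $W$, $\lambda$ is a strong limit cardinal and $|C|<\lambda$, so $|T|=\lambda$. Hence $j\restrict T\in N$. Now \eqref{eq:union} defines the required map in $N$ from $j\restrict T$ and the map $q\mapsto a_q$.
\end{proof}

\subsection{Lifting the embedding through Easton's product}

In $W$ let $\C$ be Easton's product for the function with constant value $\lambda$ on $\dom(F_0)$, and put $\C^-=j(\C)_{\leq\tau}$. In $N$, this poset is ${\leq}\theta$-closed, is $\tau^+$-c.c., and has size at most $j(\lambda^+)$. So it has at most $j(\lambda^+)^\tau=j(\lambda^+)$ maximal antichains there. By Lemma \ref{lem:build} there is an $N$-generic filter for $\C^-$ in $U$. Let $g$ be its union.

Since $F_0$ is bounded by $\theta$, we may copy $g$ along $\iota$ to a function $g_0:D^-\to2$, given by
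$$g_0(\gamma,\alpha,\beta)=g(\gamma,\alpha,\iota(\beta)).$$
Let $m=\bigcup\{j(q)\restrict D^-\mid q\in H_{\leq\lambda}\}$, a partial function from $D^-$ to $2$. Following Woodin, let $g^*:D^-\to2$ agree with $m$ on $\dom(m)$ and with $g_0$ elsewhere. Then
$$K^-=\{p\in\Q^-\mid p\subseteq g^*\}$$
is a filter on $\Q^-$, and it contains $j(q)_{\leq\tau}$ for all $q\in H_{\leq\lambda}$.

We show that $K^-$ is $N$-generic. Let $\mathcal A\in N$ be a maximal antichain of $\Q^-$, and let $E=\bigcup_{p\in\mathcal A}\dom(p)$. By the $\tau^+$-c.c., $|E|^N\leq\tau$. Let $\Q^-\restrict E$ be the poset of conditions with domain included in $E$, and note that $\mathcal A$ is a maximal antichain of it. Say that a function from $E$ to $2$ is \emph{generic} if the conditions included in it form an $N$-generic filter on $\Q^-\restrict E$. It suffices to show that $g^*\restrict E$ is generic.

By Lemma \ref{lem:key}, the injection $\pi:(\gamma,\alpha,\beta)\mapsto(\gamma,\alpha,\iota(\beta))$ with domain $E$ belongs to $N$. It preserves first coordinates, so it induces in $N$ an isomorphism between $\Q^-\restrict E$ and $\C^-\restrict\pi''E$. The latter is a factor of $\C^-$. Hence $g_0\restrict E$ is generic.

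By Lemma \ref{lem:trace}, the directed family $\{j(q)\restrict E\mid q\in H_{\leq\lambda}\}$ belongs to $N$. Its size in $N$ is less than $j(\kappa)$, because $\Q$ has rank less than $j(\kappa)$ and $j(\kappa)$ is inaccessible in $N$. So its union $m\restrict E$ is a condition in $\Q^-\restrict E$. Let $d=\dom(m\restrict E)$. The conditions whose domain includes $d$ are dense, so $g_0\restrict d\in N$. Therefore
$$\Delta=\{x\in d\mid g_0(x)\neq m(x)\}\in N.$$
Changing all values on $\Delta$ is an automorphism of $\Q^-\restrict E$ in $N$, and it carries $g_0\restrict E$ to $g^*\restrict E$. Hence $g^*\restrict E$ is generic, as required.

By Lemma \ref{lem:tail}, the conditions $j(q)_{>\tau}$ for $q\in H_{\leq\lambda}$ generate an $N$-generic filter $K^+$ on $\Q^+$. Since $j(\Q)$ is graded in $N$, the filter $K^-\times K^+$ is $N$-generic for $j(\Q)$, and it includes $j''H_{\leq\lambda}$. So in $U$ the embedding lifts to
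$$j:W[H_{\leq\lambda}]\to N[K^-\times K^+].$$
Both of these models are $\lambda$-closed in $U$. By Lemma \ref{lem:extend}, $\kappa$ is $\lambda$-supercompact and $\theta$-tall in $U=V^*[H]$. This completes the proof of Theorem \ref{thm:main}. \qed

\section{A corollary, a limitation and an open question}\label{sec:final}

We first record the consequence for the problem studied in \cite{CM}. Its case $\kappa\leq\cf(\lambda)<\lambda$ answers \cite[Question 2]{CM}.

\begin{corollary}\label{cor:CM}
Assume $\GCH$, let $\kappa\leq\lambda$ be cardinals, and let $F$ be an Easton function on $[\kappa,\lambda]\cap\REG$. Suppose some elementary embedding $j:V\to M$ with critical point $\kappa$ satisfies $M^\lambda\subseteq M$ and $j(\kappa)>\sup\ran(F)$. Then some cofinality-preserving set forcing makes $2^\gamma=F(\gamma)$ for all $\gamma\in\dom(F)$ and preserves the $\lambda$-supercompactness of $\kappa$.
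\end{corollary}

\begin{proof}
Clause (1) of Theorem \ref{thm:main} holds, so $V^*[H]$ has a normal fine measure on $P_\kappa\lambda$. For large enough regular $\nu$, this measure lies in $W_1[A_{\leq\nu}][H]$. That model is a cofinality-preserving set forcing extension of $V$. It realizes $F$ because $W_1[A_{\leq\nu}]$ satisfies $\GCH$ at and above $\kappa$.
\end{proof}

For regular $\lambda$, the products $\Q^F_{\leq\lambda}$ are ${<}\kappa$-directed closed and $\lambda^+$-c.c. One might hope that Theorem \ref{thm:main} extends to all posets with these two properties. It does not, even for posets of size $\lambda^+$. The proof below is related to Hayut's use of filters on $\lambda$ to capture failures of compactness above $\lambda$ \cite{Hayut}.

\begin{proposition}\label{prop:limit}
Suppose $\kappa$ is regular and uncountable, $\lambda^{<\kappa}=\lambda$, and $\square_\lambda$ holds. Then some ${<}\kappa$-directed closed $\lambda^+$-c.c.\ poset of size $\lambda^+$ forces that $\kappa$ is not measurable.
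\end{proposition}

\begin{proof}
By $\square_\lambda$ there is a nonreflecting stationary set $\Sigma\subseteq\lambda^+$ of ordinals of cofinality $\omega$. For each $\beta\in\Sigma$ fix an increasing cofinal map $\ell_\beta:\omega\to\beta$. Say that a function $n$ with values in $\omega$ \emph{separates} distinct $\beta,\beta'\in\Sigma$ if
$$\{\ell_\beta(k)\mid k\geq n(\beta)\}\cap\{\ell_{\beta'}(k)\mid k\geq n(\beta')\}=\emptyset.$$
It is well known that for every bounded $a\subseteq\Sigma$ some function separates all pairs from $a$; this is proved by induction on $\sup a$, using clubs disjoint from $\Sigma$. Since $\lambda^{<\kappa}=\lambda$ and $|\Sigma|\leq2^\lambda$, the Engelking--Kar\l owicz theorem \cite{EK} gives a set $\Phi$ of $\lambda$ functions from $\Sigma$ to $\omega$ such that every partial function from $\Sigma$ to $\omega$ of size less than $\kappa$ extends to a member of $\Phi$.

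Force with pairs $(t,a)$, where $t\in{}^{<\kappa}\Phi$ and $a\in[\Sigma]^{<\kappa}$. Let $(t',a')\leq(t,a)$ if $t'\supseteq t$, $a'\supseteq a$, and every new term of $t'$ separates all pairs from $a$. This poset has size $\lambda^+$, and coordinatewise unions show that it is ${<}\kappa$-directed closed. Conditions with the same first coordinate are compatible, so it is $\lambda^+$-c.c., and $\Sigma$ remains stationary.

By the choice of $\Phi$, the first coordinate of any condition can be lengthened. So the generic filter gives a sequence $\langle n_i\mid i<\kappa\rangle$ such that each pair from $\Sigma$ is separated by $n_i$ for all large $i$. Suppose the extension has a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. For $\beta\in\Sigma$, let $n(\beta)$ be the value that $n_i(\beta)$ takes for almost all $i$. Then $n$ separates all pairs from $\Sigma$. So $\beta\mapsto\ell_\beta(n(\beta))$ is injective and regressive on $\Sigma$, contradicting Fodor's lemma.
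\end{proof}

To apply this, assume $\GCH$ and let $\kappa$ be $\lambda$-supercompact, with $\lambda$ regular. The usual forcing for $\square_\lambda$ preserves $\GCH$ and adds no $\lambda$-sequences. By Lemma \ref{lem:extend} it preserves the $\lambda$-supercompactness of $\kappa$ and every degree of tallness. Take the resulting model as the ground model. In any cofinality-preserving extension where $\kappa$ is $\lambda$-supercompact, $\square_\lambda$ still holds, and $\lambda^{<\kappa}=\lambda$ by Solovay's theorem. So Proposition \ref{prop:limit} applies there. Thus no cofinality-preserving preparation of this ground model makes $\kappa$ indestructible under all ${<}\kappa$-directed closed $\lambda^+$-c.c.\ posets of size $\lambda^+$.

We do not know where the boundary lies between Theorem \ref{thm:main} and Proposition \ref{prop:limit}. For regular $\lambda$, every subset of $\Q^F_{\leq\lambda}$ of size $\lambda$ is included in a complete subposet of size at most $\lambda$, which suggests the following.

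\begin{question}
Assume $\GCH$ and let $\kappa$ be $\lambda$-supercompact and $\theta$-tall, with $\lambda$ regular. Can the $\lambda$-supercompactness of $\kappa$ be made indestructible under every ${<}\kappa$-directed closed $\lambda^+$-c.c.\ poset of size at most $\theta$ in which each subset of size $\lambda$ is included in a complete subposet of size $\lambda$?
\end{question}

\end{document}
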